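# One deviation suffices: a short proof that best responses in envy cycle elimination are approximately fair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amanatidis, Birmpas and Reiffenhäuser study two versions of envy cycle elimination in which the selected agent chooses her item. They prove that, with three agents, a best-responding agent finds the outcome 1/3-EF1 if her valuation is additive, and 1/4-EF1 if it is monotone subadditive. Their proof analyses four kinds of deviation. We give a short, self-contained proof that uses one deviation and obtains both constants from one inequality. The argument extends to any number $n\ge3$ of agents: the agent in position $i$ of the priority order is approximately envy-free up to $\max\{1,i-2\}$ items. For $i\ge4$, this number of items cannot be reduced.

## 1. Previous results and what is new

Envy cycle elimination (E-C-E), due to Lipton, Markakis, Mossel and Saberi [2], computes an allocation that is envy-free up to one item (EF1) with respect to the reported valuations. In some versions an agent can gain an unbounded factor by misreporting, as Tao and Yang showed [3].

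Amanatidis, Birmpas and Reiffenhäuser [1] asked what fairness remains, in terms of her true valuation, for an agent who plays a best response. Their main result is the following. Section 2 gives the definitions.

> **Theorem** ([1, Theorem 4.11]). Consider Best-Item-E-C-E or Preferred-Item-E-C-E with three agents. From the perspective of any agent who plays a best response, the allocation is 1/3-EF1 if her valuation is additive, and 1/4-EF1 if it is monotone subadditive.

They also prove that with four or more agents no approximation of EF1 holds for every agent, even at a pure Nash equilibrium [1, Theorem 4.12]. To my knowledge, the constants above are the best known and the proof in [1] is the simplest known. Later work on E-C-E concerns welfare [4] and running time [5].

**The new proof.** Section 3 proves the theorem at full strength: both mechanisms, both valuation classes, and the same constants. It uses no outside result. The only deviation considered is

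$$w(S)=v_i(S)+\varepsilon|S|,$$

with items picked greedily. The table shows what this replaces.

| Task | In [1] | Here |
|---|---|---|
| Bound the value of all but two items | The truthful bid (Lemma 4.3) | The same argument, in the run under $w$ |
| Show that valuable items are allocated early | An all-ones bid and a boosted bid for each item, with an induction matching their runs (Lemma 4.8) | Look at the agent's first pick in the run under $w$ |
| Handle two valuable items | Examine the first two rounds, then follow the run of a fourth bid to its end (Lemma 4.9, Claim 4.10) | Examine the first two rounds |
| Derive the constants | Separate additive and subadditive estimates, the former in three cases (Proposition 4.6) | One cover by four sets gives both |

**A new extension.** Section 4 shows that the threshold between three and four concerns an agent's position in the priority order. Agents 1, 2 and 3 have an approximate EF1 guarantee for every $n\ge3$. For agent $i\ge4$, removing $i-2$ items is sufficient and sometimes necessary. The case $i=4$ gives a short proof of [1, Theorem 4.12].

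**Credit.** Removing the last item added to a bundle is the argument of [2]. Bounding later items by an agent's first pick is standard in work on approximate envy-freeness, for example [6], and [1] uses it for maximin shares. Two further observations come from [1]: an agent with an empty bundle and positive bids stops every nonempty bundle from growing, and the first two rounds can be independent of her bid. The new point is that one bid serves all these purposes in a single run, which makes the other deviations unnecessary.

## 2. The model

There are agents $1,\dots,n$ and a finite set $M$ of items. Each agent $i$ has a valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. It is monotone and subadditive:

$$v_i(S)\le v_i(S\cup S')\le v_i(S)+v_i(S').$$

We write $S-g$ for $S\setminus\{g\}$. An allocation $A=(A_1,\dots,A_n)$ is a partition of $M$ into possibly empty bundles. It is **$\alpha$-EF1 from $i$'s perspective** if every nonempty $A_j$ with $j\ne i$ contains an item $g$ such that $v_i(A_i)\ge\alpha\,v_i(A_j-g)$.

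A **bid** consists of a reported valuation and a ranking of the items. In the additive setting, valuations and reports are additive. In the subadditive setting, they are monotone subadditive. A bid is a **best response** if no other bid gives the agent a bundle of greater true value, with the other bids fixed. A **pure Nash equilibrium** is a profile in which every bid is a best response.

During a run, an agent **envies** a bundle, and its holder, if her *reported* value for it exceeds her reported value for her own bundle. She is **envious** if she envies someone. She is a **source** if nobody envies her.

The mechanisms start with empty bundles and repeat the following round until no item is left.

1. Select the envious source of least index. If no source is envious, select the source of least index.
2. The selected agent **picks** an available item and adds it to her bundle. In **Best-Item-E-C-E** she picks an item of maximum reported marginal value, with ties broken in a fixed order. In **Preferred-Item-E-C-E** she picks the first available item in her ranking.
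3. While there is an envy cycle, take the first one in a fixed order and rotate it: each agent on it receives the bundle of the next agent, whom she envies.

Agent 1 always picks in round 1. Three more facts follow directly from the rules.

- **(F1)** Rotations only change who holds each bundle. So items put into different bundles end in different bundles.
- **(F2)** An agent's reported value for the bundle she holds never decreases.
- **(F3)** Nobody envies an empty bundle, so its holder is a source and takes part in no rotation. Hence an agent's bundle is empty until her first pick and nonempty afterwards.

## 3. The proof

**Theorem 1.** *Consider Best-Item-E-C-E or Preferred-Item-E-C-E with three agents. Suppose agent $i$ plays a best response, and let $A$ be the allocation. For every $j\ne i$ with $A_j\ne\emptyset$, there is $g\in A_j$ such that*

$$v_i\big((A_i\cup A_j)-g\big)\le4\,v_i(A_i).\tag{1}$$

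This implies the theorem of [1]. By monotonicity, (1) gives $v_i(A_j-g)\le4v_i(A_i)$. If $v_i$ is additive, subtracting $v_i(A_i)$ from both sides of (1) gives $v_i(A_j-g)\le3v_i(A_i)$.

**Proof.** Call a set $S$ **small** if $v_i(S)\le v_i(A_i)$. By subadditivity, it suffices to cover $(A_i\cup A_j)-g$ by four small sets.

Let $w(S)=v_i(S)+\varepsilon|S|$, where $\varepsilon>0$ is so small that $v_i(S)>v_i(S')$ implies $w(S)>w(S')$. The function $w$ is monotone subadditive, and additive if $v_i$ is, so it is a legal report.

In the **test run**, agent $i$ reports $w$ and ranks the items by nonincreasing $w$-value, while the others keep their bids. Her final bundle in this run is small, because her actual bid is a best response. By (F2) and the choice of $\varepsilon$:

> $(*)$ If $i$ holds $P$ at some moment of the test run and $w(S)\le w(P)$, then $S$ is small.

In each nonempty bundle held by another agent at the end of the test run, **mark** the item added last. At most two items are marked. Let $R$ be the set of all unmarked items.

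Call an item **early** if the test run allocates it before $i$'s first pick. If she never picks, all items are early.

**Claim 1.** *$R$ is a union of three small sets.*

Just before a marked item was added to its bundle, that bundle was held by a source, possibly $i$ herself. So $i$ did not envy it. By $(*)$, the bundle without its marked item is small. Empty bundles and $i$'s own final bundle are small too.

**Claim 2.** *If $h$ is not early, then $\{h\}$ is small.*

At $i$'s first pick, $h$ is available and her bundle is empty. In both mechanisms she therefore picks an item of $w$-value at least $w(\{h\})$. Apply $(*)$.

**Claim 3.** *$A_j$ contains at most one early item.*

Until her first pick in the test run, $i$ is a source and, since $\varepsilon>0$, envies every nonempty bundle. So each early item goes into an empty bundle of another agent, and there are at most two early items.

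Suppose there are two. Agent 1 picks the first, so $i\ne1$. In round 2, agent $i$ is an envious source but is not selected. The selected agent is then an envious source of smaller index, so she is agent 2, and $i=3$.

Now, whatever agent 3 bids, agent 1 picks the same first item. Agent 2 envies it, so she is selected in round 2 and picks the same second item. By (F1), the two early items lie in different bundles of $A$.

**Conclusion.** If $A_j$ contains at most one marked item, let $g$ be that item, or any item of $A_j$ if there is none. Then

$$(A_i\cup A_j)-g\subseteq R\cup A_i.$$

Otherwise $A_j$ contains both marked items. By Claim 3, one of them, $h$, is not early. Let $g$ be the other. Then

$$(A_i\cup A_j)-g\subseteq R\cup\{h\}.$$

By Claims 1 and 2, each right-hand side is a union of four small sets. ∎

This completes the proof of the main theorem. The remaining sections give further consequences of the same run.

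## 4. Any number of agents

**Theorem 2.** *Consider Best-Item-E-C-E or Preferred-Item-E-C-E with $n\ge3$ agents. Suppose agent $i$ plays a best response, let $A$ be the allocation, and put $r=\max\{1,i-2\}$. For every $j\ne i$, there is $G\subseteq A_j$ with $|G|\le r$ such that*

$$v_i\big((A_i\cup A_j)\setminus G\big)\le(2n-1-r)\,v_i(A_i).$$

In particular, for $i\le3$ the allocation is $\frac1{2n-2}$-EF1 from $i$'s perspective, and $\frac1{2n-3}$-EF1 if $v_i$ is additive. Proposition 4.6 of [1] gives these factors under the assumption that at most one item is worth more than $v_i(A_i)$. In these two mechanisms, the first three agents need no such assumption.

**Proof.** Use the same test run and definitions. The proofs of Claims 1 and 2 apply unchanged. Now at most $n-1$ items are marked, and $R$ is a union of $n$ small sets.

We first show that $A_j$ contains at most $r$ early items. As before, each early item goes into an empty bundle, so by (F3) it is the first pick of the agent who takes it. That agent has index less than $i$: in round 1 she is agent 1, and in any later round she is selected although $i$ is an envious source. So there are at most $i-1$ early items.

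If there is at most one, the bound $r$ holds. Otherwise, let $k<i$ be the agent selected in round 2. She is the agent of least index who envies the first item. Changing $i$'s bid changes neither the first item, nor this property of $k$, nor $k$'s pick. So the first two early items lie in different bundles of $A$, and $A_j$ contains at most $i-2$ early items.

If $A_j$ contains at most $r$ marked items, let $G$ consist of them. Then $(A_i\cup A_j)\setminus G\subseteq R\cup A_i$, a union of $n+1$ small sets. Since $r\le n-2$, we have $n+1\le2n-1-r$.

Otherwise, let $G$ consist of $r$ marked items of $A_j$, including all its early marked items. At most $n-1-r$ marked items remain in $(A_i\cup A_j)\setminus G$. Each belongs to $A_i$ or is not early, so each forms a small singleton. Together with $R$, they give a cover by at most $2n-1-r$ small sets. ∎

The next theorem shows that $r$ cannot be reduced when $i\ge4$. It also covers the other two variants in [1], which hand out the items in a fixed order $g_1,g_2,\dots$. **Priority-E-C-E** selects agents as in Section 2, while **Standard-E-C-E** always selects the source of least index.

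**Theorem 3.** *Let $4\le i\le n$. Each of the four variants has an additive instance with $i-1$ items and a pure Nash equilibrium whose allocation satisfies*

$$v_i(A_i)=0\quad\text{and}\quad v_i(A_2\setminus G)>0\ \text{ whenever }|G|<i-2.$$

The case $i=4$ is [1, Theorem 4.12]. The construction simplifies and extends the one given there. It uses tied item values, which the example in [1] avoids.

**Proof.** The items are $g_1,\dots,g_{i-1}$. Everyone ranks them in this order and reports value 1 for $g_1$ and 0 for the rest. These values are truthful for everyone except $i$, whose true value is 1 for every item.

Whatever the others bid, agent 1 takes $g_1$ in round 1, never envies anyone, and so keeps it. Thus she has her maximum value, and no agent outside $\{1,i\}$ can obtain positive value.

Now let $i$ bid arbitrarily. At the start of any round after the first, at most $i-3$ picks have been made since round 1. So one of the $i-2$ agents $2,\dots,i-1$ has not yet picked. By (F3), this agent is a source and envies agent 1. Her index is less than $i$, so $i$ is not selected. Hence $i$ receives nothing under every bid, and the profile is an equilibrium.

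At this profile, after round 1 every other agent envies agent 1, and there is no other envy. So agent 2 takes all the remaining $i-2$ items, each worth 1 to agent $i$. ∎

## 5. Remarks

**Approximate best responses.** The proof of Theorem 1 compares the actual bid with a single alternative, which does not depend on the other agents' bids. Let $0<\beta\le1$, and suppose only that this alternative gives $i$ value at most $v_i(A_i)/\beta$. Call $S$ small when $v_i(S)\le v_i(A_i)/\beta$. The same proof gives (1) with $4/\beta$ in place of 4. This yields $\frac\beta4$-EF1, and $\frac\beta{4-\beta}$-EF1 for additive valuations, recovering [1, Proposition 4.15(d)].

**Two agents.** For $n=2$, the argument of Claim 1 covers all but at most one item by two small sets, which gives 1/2-EF1. This is the proof of [1, Proposition 4.5]. The exact EF1 guarantee for two additive agents in certain variants [1, Theorem 4.4] is a separate result and is not reproved here.

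**The constants.** This paper does not improve the factors 1/3 and 1/4 for three agents, nor decide whether they are optimal.
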